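\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\title{Geometric Proof of Invariant Manifolds from Cone Invariance Alone, with Application to Center Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a map or an ODE which preserves a cone in a given region has, through each of its fixed points, an invariant graph that extends across the whole region. Nothing is assumed about expansion, contraction, or the behaviour at the boundary. The graph is $C^{1}$ if the derivative preserves the cone strictly, and $C^{r}$ under a rate condition on the maximal invariant set. This extends the strong stable/unstable manifold theorems of Capi\'nski and Wasieczko to all rates, with the optimal condition for smoothness. In their original range of rates we find the optimal size of the manifolds. As an application we obtain smooth center manifolds in a prescribed domain.
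\end{abstract}

\section{Introduction}

The subject of this paper is the existence of invariant manifolds in a domain that is given in advance. We show that the invariance of a cone is sufficient for this.

Our starting point is the work of Capi\'nski and Wasieczko \cite{CW}. They consider a map with a fixed point in a product of unit balls, and two quadratic cone conditions with rates $m_{h}<m_{v}$. If $m_{v}>1$, they show that the strong unstable manifold is a Lipschitz graph over an explicit smaller ball. If $m_{h}<1$, they obtain the strong stable manifold. Unlike the earlier method of Zgliczy\'nski \cite{Z}, theirs needs no covering relation, because the inequality $m_{v}>1$ makes the image of a disc stretch across the domain. Without this inequality the discs can shrink or drift away. Center-unstable and slow manifolds are therefore out of its reach.

Several methods give more general manifolds. Capi\'nski and Zgliczy\'nski \cite{CZ} construct $C^{r}$ normally hyperbolic manifolds and their fibers for $C^{r+1}$ maps, using rate conditions and covering conditions. Yang \cite{Y} works with pointwise inequalities for a vector field. He assumes normal expansion, and a topological hypothesis that is checked at the boundary. Anikushin \cite{An} derives manifolds and foliations from a single quadratic inequality, which holds in the whole space with an exponent independent of the phase point. For order preserving systems there are invariant Lipschitz hypersurfaces which need no rates \cite{T}, but their construction is particular to codimension one.

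An alternative is to remove the boundary by a cut-off. This gives the classical center and pseudo-unstable manifolds \cite{HPS}; see \cite{BHR} for a quantitative version. Chow, Liu and Yi \cite{CLY} and Bonatti and Crovisier \cite{BC} obtain center manifolds of compact invariant sets with uniformly hyperbolic normal directions. Recently MacDonald \cite{M} has treated noninvertible maps near a locally invariant manifold, under uniform spectral bounds. In these approaches one either imposes the estimates on the system after the cut-off, or passes to a sufficiently small neighborhood.

Our results are the following.
\begin{enumerate}
\item A continuous map which preserves a cone in an arbitrary open set has an invariant Lipschitz graph, with the slope of that cone (Theorem \ref{th:lip}). There is one cone instead of two, and there are no rates.
\item For smooth maps on compact sets the graph can be chosen $C^{1}$, still without rates. It can be chosen $C^{r}$ under a rate condition of the same kind as in the local theory, imposed only on the trajectories that never leave the set (Theorem \ref{th:smooth}). The same holds for ODEs (Theorem \ref{th:ode}).
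\item In the setting of \cite{CW} this covers all $0<m_{h}<m_{v}$, and gives a $C^{r}$ graph when $m_{h}<m_{v}^{r}$. For $m_{v}>1$ the radius $\sqrt{1-\alpha_{v}}$ of \cite{CW} is increased to $\min\{1,\sqrt{m_{v}(1-\alpha_{h}\alpha_{v})}\}$, where $\alpha_{h},\alpha_{v}$ are the coefficients of the cones. The smoothness condition and the radius are both optimal (Theorems \ref{th:unstable}, \ref{th:stable} and \ref{th:sharp}).
\end{enumerate}

The image of a graph is only a part of a graph. We consider \emph{all} its Lipschitz extensions. They form a nonempty convex set, so a fixed point theorem for multivalued maps applies. This is a nonlinear counterpart of the fixed point proofs of the Pontryagin--Iohvidov--Kre\u{\i}n theorem on invariant nonnegative subspaces; see Ky Fan \cite{Fan}. To obtain smoothness we glue the extension to its own mollification. Cut-offs inside a graph transform are used in \cite{BC,M}. There one glues to a fixed reference manifold, whereas here the reference manifold is one of the unknowns. We treat the stable and unstable cases together by viewing the map as a correspondence, following Chaperon \cite{Ch}.

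Section \ref{sec:prelim} collects the tools and Section \ref{sec:statement} states the results for maps. Section \ref{sec:cones} contains the lemmas on cones and graphs, from which we construct the manifolds in Section \ref{sec:construction}. ODEs are treated in Section \ref{sec:ode} and center manifolds in Section \ref{sec:center}. After the closing remarks in Section \ref{sec:closing}, an appendix supplies the technical proofs and the examples that show optimality.

\section{Preliminaries\label{sec:prelim}}

\subsection{Notations}

We write points of $\R^{u}\times\R^{s}$ as $p=(x,y)$ and vectors as $v=(\xi,\eta)$, with projections $\pi_{x},\pi_{y}$. Vectors carry the Euclidean norm and matrices the operator norm. The open ball of radius $\rho$ around zero in $\R^{k}$ is $B_{k}(\rho)$, and $B_{k}=B_{k}(1)$. The closed $\delta$-neighborhood of a set $N$ is $N_{\delta}$. A map is $C^{r}$ on a compact set if it is $C^{r}$ on a neighborhood of it, and $r\geq1$ is always an integer. Spaces of continuous functions have the topology of locally uniform convergence. Positive constants $c,C$ may change from line to line.

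\subsection{Three classical theorems}

\begin{theorem}
\cite{K} (\textbf{Kirszbraun}) A Lipschitz function from a subset of $\R^{u}$ to $\R^{s}$ extends to $\R^{u}$ with the same Lipschitz constant.
\end{theorem}

\begin{theorem}
\label{th:kfg}\cite{Fan52,G} (\textbf{Kakutani--Fan--Glicksberg}) Let $\cL$ be a nonempty compact convex subset of a Hausdorff locally convex space. Suppose that $\mathcal{F}(g)\subset\cL$ is nonempty and convex for each $g\in\cL$, and that $\mathcal{F}$ has a closed graph. Then $g\in\mathcal{F}(g)$ for some $g$.
\end{theorem}

\begin{theorem}
\label{th:yuan}\cite{Yu} (\textbf{Yuan's lemma}) If two quadratic forms on $\R^{n}$ satisfy $\max\{q_{0},q_{1}\}\geq0$ everywhere, then $tq_{1}+(1-t)q_{0}\geq0$ for some $t\in[0,1]$.
\end{theorem}

\subsection{Criteria for differentiability\label{sec:criteria}}

For a locally Lipschitz function $g$ on $\R^{u}$, let $\cT_{g}(x)$ be the set of limits of $(p_{j}'-p_{j})/t_{j}$, where $t_{j}\downarrow0$ and $p_{j},p_{j}'$ are points of the graph of $g$ that tend to $(x,g(x))$. The function $g$ is $C^{1}$ if and only if every $\cT_{g}(x)$ contains just one vector over each $\xi\in\R^{u}$. Indeed, this condition says that the difference quotients in a given direction converge even when their base point moves. Partial derivatives then exist and are continuous.

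The next lemma is a variant of the $C^{1}$ section theorem from \cite{HPS}.

\begin{lemma}
\label{lem:section}Let $Z\subset\R^{u}$ be compact, and let $\sigma:\R^{u}\to\R^{k}$ be continuous and of class $C^{1}$ outside $Z$. Assume that near $Z$ we have $\sigma(x)=\cG(x,\sigma(\psi(x)))$, where $\cG$ and $\psi$ are $C^{1}$. If
\[
\|\partial_{2}\cG(x,\sigma(\psi(x)))\|\max\{1,\|D\psi(x)\|\}<1\qquad\text{for }x\in Z,
\]
then $\sigma$ is $C^{1}$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:section}.
\end{proof}

\section{Statement of main results\label{sec:statement}}

\subsection{Invariant graphs from cone invariance}

Fix $L>0$ and let
\[
Q(x,y)=L^{2}\|x\|^{2}-\|y\|^{2}.
\]
A set $A$ is \emph{horizontal} if $Q(p-q)\geq0$ for all $p,q\in A$, and \emph{vertical} if $Q(p-q)\leq0$ for all $p,q\in A$. A \emph{horizontal graph} is a set $\{(x,w(x)):x\in\R^{u}\}$ where $w$ is $L$-Lipschitz. A \emph{vertical graph} is a set $\{(w(y),y):y\in\R^{s}\}$ where $w$ is $L^{-1}$-Lipschitz.

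\begin{definition}
A map $f:N\to\R^{u}\times\R^{s}$ \emph{preserves cones} in $N$ if for all distinct $p,q\in N$
\[
Q(p-q)\geq0\implies Q(f(p)-f(q))>0.
\]
It \emph{strictly preserves cones} if in addition it is $C^{1}$, and $Q(Df(p)v)>0$ whenever $p\in N$, $v\neq0$ and $Q(v)\geq0$.
\end{definition}

\begin{theorem}
\label{th:lip}Let $N\subset\R^{u}\times\R^{s}$ be open, let $f$ be continuous and preserve cones in $N$, and let $\emptyset\neq A\subset N$.
\begin{enumerate}
\item[(u)] If $A$ is horizontal and $A\subset f(A)$, then there is a horizontal graph $W\supset A$ with $f(W\cap N)\subset W$.
\item[(s)] If $A$ is vertical and $f(A)\subset A$, then there is a vertical graph $W\supset A$ with $f^{-1}(W)\cap N\subset W$.
\end{enumerate}
\end{theorem}

In both cases $A$ can be any fixed point. For larger sets, the assumption that $A$ is horizontal or vertical is evidently necessary.

Now let $N$ be compact, and let $K$ be the set of points that lie on a full (two-sided) trajectory in $N$. For $p\in K$ let
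\begin{align*}
\lambda_{n}(p)&=\min\{\|Df^{n}(p)v\|:\|v\|=1,\ Q(v)\geq0\},\\
\mu_{n}(p)&=\max\{\|Df^{n}(p)v\|:\|v\|=1,\ Q(Df^{n}(p)v)\leq0\}.
\end{align*}
The \emph{rate conditions of order $r$} are
\begin{align}
\lim_{n\to\infty}\sup_{K}\mu_{n}/\lambda_{n}^{r}&=0,\label{eq:rate-u}\\
\lim_{n\to\infty}\sup_{K}\mu_{n}^{r}/\lambda_{n}&=0.\label{eq:rate-s}
\end{align}

\begin{theorem}
\label{th:smooth}Let $N$ be compact, let $f$ strictly preserve cones in $N$, and let $\emptyset\neq A\subset N$. Then statements (u) and (s) of Theorem \ref{th:lip} hold with a graph $W$ of class $C^{1}$. If $f$ is $C^{r}$ and satisfies (\ref{eq:rate-u}) in case (u), or (\ref{eq:rate-s}) in case (s), then $W$ can be chosen of class $C^{r}$.
\end{theorem}

\begin{remark}
The cone hypothesis can be checked in interval arithmetic. For convex $N$ we have $f(p)-f(q)=M(p-q)$ with $M$ in the interval enclosure $[Df(N)]$. It is thus enough that each $M\in[Df(N)]$ maps $\{Q\geq0\}\setminus\{0\}$ into $\{Q>0\}$.
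\end{remark}

\subsection{Two cone conditions with arbitrary rates}

We turn to the setting of \cite{CW}. Let $N=\overline{B}_{u}\times\overline{B}_{s}$, $\alpha_{h},\alpha_{v}\in(0,1)$, and
\[
Q_{h}(x,y)=\alpha_{h}\|x\|^{2}-\|y\|^{2},\qquad Q_{v}(x,y)=\|x\|^{2}-\alpha_{v}\|y\|^{2}.
\]
In this subsection $f$ is $C^{r}$ on $N$, $f(0)=0$, $0<m_{h}<m_{v}$, and for distinct $p,q\in N$
\begin{equation}
\begin{split}
Q_{h}(f(p)-f(q))&>m_{h}Q_{h}(p-q),\\
Q_{v}(f(p)-f(q))&>m_{v}Q_{v}(p-q).
\end{split}\label{eq:cc}
\end{equation}
The strong stable set $W_{\lambda,N}^{s}$ consists of the points whose forward trajectory stays in $N$ and satisfies $\|f^{n}(p)\|=O(\lambda^{n})$. The strong unstable set $W_{\lambda,N}^{u}$ consists of the points that have a backward trajectory $(p_{-n})_{n\geq0}$ in $N$ with $\|p_{-n}\|=O(\lambda^{-n})$.

\begin{remark}
In \cite{CW} the last bound is required of every backward trajectory. This makes no difference for injective maps. In general it is too much to ask: $f(x,y)=(10x,\sin\pi y)$ satisfies (\ref{eq:cc}) for $\pi^{2}<m_{h}<m_{v}<100$, and zero has a backward trajectory which continues in $\{0\}\times[\frac12,1]$.
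\end{remark}

\begin{theorem}
\label{th:unstable}
\begin{enumerate}
\item For any $L\in(\sqrt{\alpha_{h}},1)$ there is an $L$-Lipschitz $C^{1}$ function $\R^{u}\to\R^{s}$ whose graph $W$ contains zero and satisfies $f(W\cap N)\subset W$. If $m_{h}<1$, then $W$ contains all points that have a backward trajectory in $N$. If $m_{h}<m_{v}^{r}$, then $W$ can be chosen $C^{r}$.
\item Let $m_{v}>1$ and $\rho_{u}=\min\{1,\sqrt{m_{v}(1-\alpha_{h}\alpha_{v})}\}$. The part of $W_{\sqrt{m_{v}},N}^{u}$ in $\{\|x\|\leq\rho_{u}\}$ is the graph of a $C^{r}$ function on $\overline{B}_{u}(\rho_{u})$ with Lipschitz constant $\sqrt{\alpha_{h}}$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{th:stable}
\begin{enumerate}
\item For any $L'\in(\sqrt{\alpha_{v}},1)$ there is an $L'$-Lipschitz $C^{1}$ function $\R^{s}\to\R^{u}$ whose graph $W$ contains zero and satisfies $f(W\cap N)\subset W$. If $m_{v}>1$, then $W$ contains all points whose forward trajectory stays in $N$. If $m_{h}^{r}<m_{v}$, then $W$ can be chosen $C^{r}$.
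\item Let $m_{h}<1$ and $\rho_{s}=\min\{1,\sqrt{(1-\alpha_{h}\alpha_{v})/m_{h}}\}$. The part of $W_{\sqrt{m_{h}},N}^{s}$ in $\{\|y\|\leq\rho_{s}\}$ is the graph of a $C^{r}$ function on $\overline{B}_{s}(\rho_{s})$ with Lipschitz constant $\sqrt{\alpha_{v}}$.
\end{enumerate}
\end{theorem}

The main theorems of \cite{CW} are the second parts of these statements, with Lipschitz regularity and with the smaller radii $\sqrt{1-\alpha_{v}}$ and $\sqrt{1-\alpha_{h}}$. No further improvement of the constants is possible:

\begin{theorem}
\label{th:sharp}Fix $\alpha_{h},\alpha_{v}\in(0,1)$ and $0<m_{h}<m_{v}$, and let $u=s=1$.
\begin{enumerate}
\item If $m_{h}\geq m_{v}^{r}$, then some $C^{\infty}$ map that fixes zero and satisfies (\ref{eq:cc}) has no locally invariant $C^{r}$ graph $y=w(x)$ through zero.
\item If $m_{v}>1$ and $\rho_{u}<\rho\leq1$, then for some such map no point with $x=\rho$ has a backward trajectory in $N$.
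\end{enumerate}
The condition $m_{h}^{r}<m_{v}$ and the radius $\rho_{s}$ are optimal in the same sense.
\end{theorem}

\begin{proof}
See Appendix \ref{app:sharp}.
\end{proof}

\section{Cones and horizontal graphs\label{sec:cones}}

We rescale $x$ so that $L=1$. In case (u) we put $(f_{0},f_{1})=(\mathrm{id},f)$. In case (s) we put $(f_{0},f_{1})=(f,\mathrm{id})$ and exchange the names of $x$ and $y$, and of $u$ and $s$, which reverses the sign of $Q$. In both cases preservation of cones reads
\begin{equation}
z\neq z',\quad Q(f_{0}(z)-f_{0}(z'))\geq0\implies Q(f_{1}(z)-f_{1}(z'))>0.\label{eq:pair}
\end{equation}
The set $A$ is horizontal, and each of its points equals $f_{1}(z)$ for some $z\in N$ with $f_{0}(z)\in A$. We seek a horizontal graph $W\supset A$ such that
\begin{equation}
z\in N,\quad f_{0}(z)\in W\implies f_{1}(z)\in W.\label{eq:goal}
\end{equation}

\subsection{The graph transform and its fixed points}

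\begin{lemma}
\label{lem:transform}Let $f_{0},f_{1}$ be continuous and satisfy (\ref{eq:pair}) in an open set $U$. For a $1$-Lipschitz $g:\R^{u}\to\R^{s}$ and $x\in\R^{u}$, there is at most one $z=z_{g}(x)\in U$ such that $f_{0}(z)$ is on the graph of $g$ and $\pi_{x}f_{1}(z)=x$. The set $\Omega$ of pairs $(g,x)$ for which it exists is open, and $z_{g}(x)$ is continuous on $\Omega$.
\end{lemma}

\begin{proof}
The equation to be solved is $H_{g}(z)=(x,0)$, where
\[
H_{g}(z)=\big(\pi_{x}f_{1}(z),\ \pi_{y}f_{0}(z)-g(\pi_{x}f_{0}(z))\big).
\]
If $H_{g}(z)=H_{g}(z')$, then $Q(f_{0}(z)-f_{0}(z'))\geq0\geq Q(f_{1}(z)-f_{1}(z'))$, so $z=z'$. Being injective, $H_{g}$ has degree $\pm1$ at $(x,0)$ on every small ball around $z_{g}(x)$. For $(g',x')$ close to $(g,x)$, the equation $H_{g'}(z)=(x',0)$ therefore has a solution in that ball.
\end{proof}

On $\Omega_{g}=\{x:(g,x)\in\Omega\}$ we define
\[
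\Gamma_{g}(x)=\pi_{y}f_{1}(z_{g}(x)),\qquad\psi_{g}(x)=\pi_{x}f_{0}(z_{g}(x)).
\]
The function $\Gamma_{g}$ is the graph transform of $g$. We have no control of the size of its domain. The next lemma shows that none is needed. It is stated abstractly, since for ODEs we shall use a different $\Gamma$. Let $\Phi_{\eps}$ be a standard nonnegative mollifier supported in $\overline{B}_{u}(\eps)$.

\begin{lemma}
\label{lem:fixed}Let $0<\theta\leq\ell\leq1$ and $A\neq\emptyset$. Assume that the set $\cL$ of $\ell$-Lipschitz functions $\R^{u}\to\R^{s}$ whose graphs contain $A$ is nonempty. Let $\Gamma_{g}(x)$ be continuous on an open set $\Omega\subset\cL\times\R^{u}$. Assume that each $\Gamma_{g}:\Omega_{g}\to\R^{s}$ is $\theta$-Lipschitz and that its graph contains $A$.
\begin{enumerate}
\item There is a $g\in\cL$ with $g=\Gamma_{g}$ on $\Omega_{g}$.
\item Assume also that $\theta<\ell$ and $\Omega=\{(g,x):d_{g}(x)<3\}$, where $d\geq0$ is continuous, is Lipschitz in $x$ uniformly in $g$, and vanishes for $x\in\pi_{x}A$. Then for every small $\eps>0$ there are a $g\in\cL$ and a $\theta$-Lipschitz extension $w$ of $\Gamma_{g}$ to $\R^{u}$ such that
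\begin{equation}
g=\chi w+(1-\chi)h,\qquad h=\Phi_{\eps}\ast w.\label{eq:glue}
\end{equation}
Here $\chi:\R^{u}\to[0,1]$ is $C^{\infty}$, equals $1$ on $\{d_{g}\leq1\}$ and $0$ on $\{d_{g}\geq2\}$, and $\|D\chi\|$ is bounded independently of $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\cL$ is convex, and it is compact by the Arzel\`a--Ascoli theorem. Let $\mathcal{E}(g)\subset\cL$ be the set of $\theta$-Lipschitz extensions of $\Gamma_{g}$. It is convex, and nonempty by Kirszbraun's theorem. Suppose that $g_{j}\to g$ and $\mathcal{E}(g_{j})\ni w_{j}\to w$. Any $x\in\Omega_{g}$ lies in $\Omega_{g_{j}}$ for large $j$, so $w(x)=\lim\Gamma_{g_{j}}(x)=\Gamma_{g}(x)$. Thus $\mathcal{E}$ has a closed graph, and Theorem \ref{th:kfg} gives the first claim.

For the second, take a continuous $\omega:\R\to[0,1]$ equal to $1$ below $4/3$ and to $0$ above $5/3$. For a fixed small $\eps_{0}$, the function $\chi_{g}=\Phi_{\eps_{0}}\ast(\omega\circ d_{g})$ has the properties required of $\chi$ and depends continuously on $g$. Let
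\[
\mathcal{F}(g)=\{\chi_{g}w+(1-\chi_{g})\,\Phi_{\eps}\ast w:w\in\mathcal{E}(g)\}.
\]
The function $\Phi_{\eps}\ast w$ is $\theta$-Lipschitz and differs from $w$ by at most $\eps$. Elements of $\mathcal{F}(g)$ are therefore $(\theta+C\eps)$-Lipschitz. Their graphs contain $A$, so for small $\eps$ they belong to $\cL$. The set $\mathcal{F}(g)$ is a linear image of $\mathcal{E}(g)$, hence convex. The graph of $\mathcal{F}$ is a continuous image of the compact graph of $\mathcal{E}$, hence closed. We apply Theorem \ref{th:kfg} again.
\end{proof}

\subsection{Evolution of slopes}

We call a pair $M=(M_{0},M_{1})$ of linear maps of $\R^{u+s}$ \emph{admissible} if $Q(M_{1}\zeta)>0$ whenever $\zeta\neq0$ and $Q(M_{0}\zeta)\geq0$. If $f$ strictly preserves cones, then $M(z)=(Df_{0}(z),Df_{1}(z))$ is admissible for $z$ in a neighborhood of $N$.

Let $\cB$ be the closed unit ball of linear maps $\R^{u}\to\R^{s}$, and write $M_{i}\zeta=v_{i}=(\xi_{i},\eta_{i})$. For $P\in\cB$ the map $\zeta\mapsto(\xi_{1},\eta_{0}-P\xi_{0})$ is injective, hence invertible. So there are unique matrices $G,R,S$, depending smoothly on $(M,P)$, such that
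\begin{equation}
\eta_{1}-G\xi_{1}=R(\eta_{0}-P\xi_{0}),\qquad\text{and}\qquad\xi_{0}=S\xi_{1}\ \text{ if }\eta_{0}=P\xi_{0}.\label{eq:GRS}
\end{equation}
The plane of slope $P$ is carried to the plane of slope $G(M,P)\in\cB$. Inserting $\eta_{0}=P'\xi_{0}$ gives $G(M,P')-G(M,P)=R(M,P)(P'-P)S(M,P')$, so
\begin{equation}
\partial_{P}G\,[X]=RXS.\label{eq:dG}
\end{equation}

Consider admissible pairs $M^{0},\dots,M^{n-1}$. A \emph{tangent chain} is a sequence of vectors $v_{0},\dots,v_{n}$ with $v_{i}=M_{0}^{i}\zeta_{i}$ and $v_{i+1}=M_{1}^{i}\zeta_{i}$ for some $\zeta_{i}$. Let $a,b$ be the smallest constants such that, for all tangent chains,
\[
Q(v_{0})\geq0\implies\|v_{0}\|\leq a\|v_{n}\|,\qquad Q(v_{n})\leq0\implies\|v_{n}\|\leq b\|v_{0}\|.
\]
Let $J_{n}$ be the set of the ends $v_{n}$ of tangent chains with $Q(v_{0})\geq0$, and let $\cP_{n}$ be the set of matrices whose graphs lie in $J_{n}$. Then
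\[
\cP_{0}=\cB,\qquad G(M^{i},\cP_{i})\subset\cP_{i+1}\subset\cB.
\]
For any slopes $P_{i}\in\cB$ we write $R_{i}=R(M^{i},P_{i})$, $S_{i}=S(M^{i},P_{i})$, and
\[
R^{(n)}=R_{n-1}\cdots R_{0},\quad S^{(n)}=S_{0}\cdots S_{n-1},\quad\Theta=\max_{1\leq k\leq r}\|R^{(n)}\|\,\|S^{(n)}\|^{k}.
\]
The slopes are \emph{exact} if $P_{i+1}=G(M^{i},P_{i})$.

The following lemma is a form of the cone criterion for domination. Its last part is familiar from the theory of linear fractional maps of operator balls \cite{KS}.

\begin{lemma}
\label{lem:linear}For pairs taken from a compact set of admissible pairs, there are constants $C>0$ and $\kappa<1$ such that for all $n\geq1$:
\begin{enumerate}
\item $ab\leq C\kappa^{n}$;
\item for exact slopes, $\|S^{(n)}\|\leq Ca$ and $\|R^{(n)}\|\leq Cb$;
\item each slice $\{\eta:(\xi,\eta)\in J_{n}\}$ is compact and convex, with diameter at most $C\kappa^{n}\|\xi\|$. Consequently $\cP_{n}$ is compact and convex, with diameter at most $C\kappa^{n}$.
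\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{app:linear}.
\end{proof}

A \emph{chain} is a sequence of points with $f_{1}(z_{i})=f_{0}(z_{i+1})$. It is a trajectory of $f$, read backwards in case (s). Along a chain we use the pairs $M^{i}=M(z_{i})$. We then have $(a,b)=(1/\lambda_{n},\mu_{n})$ in case (u), and $(a,b)=(\mu_{n},1/\lambda_{n})$ in case (s). In both cases the rate condition says that $ba^{r}\to0$, uniformly over the pieces of length $n$ of two-sided chains in $N$.

\begin{lemma}
\label{lem:rate}Let $f$ strictly preserve cones in a compact set $N$ and satisfy the rate condition of order $r$. There are $\delta_{0}>0$ and $T\in\mathbb{N}$ such that $\Theta\leq\frac12$ for every chain $z_{0},\dots,z_{T-1}$ in $N_{\delta_{0}}$ and for all slopes $P_{i}\in\cP_{i}$, exact or not.
\end{lemma}

\begin{proof}
See Appendix \ref{app:rate}.
\end{proof}

\section{Construction of the invariant manifolds\label{sec:construction}}

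\subsection{Proof of Theorem \ref{th:lip}}

\begin{proof}
Use Lemma \ref{lem:transform} with $U=N$. By (\ref{eq:pair}), each $\Gamma_{g}$ is $1$-Lipschitz. If the graph of $g$ contains $A$, then so does the graph of $\Gamma_{g}$, and such $g$ exist by Kirszbraun's theorem. The first part of Lemma \ref{lem:fixed}, with $\theta=\ell=1$, gives a $g$ which equals $\Gamma_{g}$ on $\Omega_{g}$. This is (\ref{eq:goal}).
\end{proof}

\subsection{Proof of Theorem \ref{th:smooth}}

\begin{proof}
\emph{Step 1. The graph.} There are $\delta>0$, $\theta\in(0,1)$ and $C$ such that for $z,z'\in N_{3\delta}$ the differences $\Delta_{i}=f_{i}(z)-f_{i}(z')$ satisfy
\begin{equation}
Q(\Delta_{0})\geq0\implies\|\pi_{y}\Delta_{1}\|\leq\theta\|\pi_{x}\Delta_{1}\|,\quad\|z-z'\|\leq C\|\pi_{x}\Delta_{1}\|,\label{eq:uniform}
\end{equation}
and such that the same holds with $\zeta$ and $Df_{i}(z)\zeta$ in place of $z-z'$ and $\Delta_{i}$. Otherwise we could normalize and pass to a limit. We would get two distinct points of $N$, or a point of $N$ and a unit vector, with $Q(\Delta_{0})\geq0\geq Q(\Delta_{1})$, which is excluded. When the rate condition is assumed, we also take $3\delta\leq\delta_{0}$.

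Fix $\ell\in(\theta,1)$, and use Lemma \ref{lem:transform} with $U=\{z:\dist(z,N)<3\delta\}$. By (\ref{eq:uniform}), the functions $\Gamma_{g}$ are $\theta$-Lipschitz, and $z_{g},\psi_{g}$ are uniformly Lipschitz. Also by (\ref{eq:uniform}), $A$ is the graph of a $\theta$-Lipschitz function, so $\cL\neq\emptyset$. Put
\[
d_{g}(x)=\dist(z_{g}(x),N)/\delta\quad\text{on }\Omega,\qquad d_{g}(x)=3\quad\text{elsewhere}.
\]
For $t<3$ the set $\{d\leq t\}$ is closed, because $N_{t\delta}$ is compact. Hence $d$ is continuous. It is uniformly Lipschitz on $\Omega_{g}$. Following a segment up to its first point outside $\Omega_{g}$, we see that it is uniformly Lipschitz on $\R^{u}$.

For small $\eps$, Lemma \ref{lem:fixed} gives $g,w,\chi,h$ which satisfy (\ref{eq:glue}). Since $g=\Gamma_{g}$ where $d_{g}=0$, the graph $W$ of $g$ satisfies (\ref{eq:goal}). It remains to prove that $g$ is smooth.

\emph{Step 2. The function $g$ is $C^{1}$.} Write $\psi=\psi_{g}$. Suppose that $x\in\Omega_{g}$ and that $g$ is $C^{k}$ near $\psi(x)$, with $1\leq k\leq r$. The derivative of $H_{g}$ at $z_{g}(x)$ is the invertible map $\zeta\mapsto(\xi_{1},\eta_{0}-Dg\,\xi_{0})$. So $z_{g},\psi,w$ and $g$ are $C^{k}$ near $x$, and
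\begin{equation}
Dw=G(M(z_{g}),Dg\circ\psi),\qquad D\psi=S(M(z_{g}),Dg\circ\psi).\label{eq:Dw}
\end{equation}
Outside the compact set $\Sigma=\{d_{g}\leq2\}\subset\Omega_{g}$ we have $g=h$. It follows that $g$ is $C^{r}$ outside the compact set
\[
Z=\{x:\psi^{n}(x)\in\Sigma\text{ for all }n\geq0\}.
\]

Let $x\in Z$. Since $z_{g}$ is Lipschitz, each vector of $\cT_{w}(x)$ equals $Df_{1}(z_{g}(x))\zeta$ for some $\zeta$ with $Df_{0}(z_{g}(x))\zeta\in\cT_{g}(\psi(x))$. By (\ref{eq:glue}) we have $\cT_{g}(x)=\Psi_{x}\cT_{w}(x)$, where
\[
\Psi_{x}(\xi,\eta)=\big(\xi,\ \chi\eta+(1-\chi)Dh\,\xi+(w-h)D\chi\,\xi\big).
\]
The map $\Psi_{x}$ sends vectors of slope at most $\theta$ to vectors of slope at most $\theta+C\eps<1$. Thus the pairs $(Df_{0}(z_{g}(x)),\Psi_{x}Df_{1}(z_{g}(x)))$, for $x\in Z$, form a compact set of admissible pairs. For every $n$, the set $\cT_{g}(x)$ is contained in the set $J_{n}$ built from these pairs along $\psi^{n-1}(x),\dots,x$. By Lemma \ref{lem:linear} it has one vector over each $\xi$. By Section \ref{sec:criteria}, $g$ is $C^{1}$.

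\emph{Step 3. The gluing does not spoil the rates.} From now on we assume the rate condition, and take $T$ from Lemma \ref{lem:rate}. To $x\in Z$ we attach the points $x_{i}=\psi^{T-i}(x)$, the chain $z_{i}=z_{g}(x_{i+1})$, and the slopes $P_{i}=Dg(x_{i})$. We claim that if $\eps$ is small, then
\begin{equation}
\Theta<1\qquad\text{for all }x\in Z.\label{eq:Theta}
\end{equation}
Suppose that this fails for $\eps_{j}\to0$, with functions $g_{j},w_{j}$. Along a subsequence, the attached data converge to points $x_{i}$, a chain $z_{i}$ in $N_{2\delta}$, and slopes $P_{i}$, with $\Theta\geq1$. Let $\cP_{i}$ be the sets associated with this limit chain. Let $\mathcal{D}_{i}$ be the set of all accumulation points of sequences $Dg_{j}(x_{j}')$ with $x_{j}'\to x_{i}$. We show that $\mathcal{D}_{i}\subset\cP_{i}$.

This is clear for $i=0$. Assume it for some $i<T$. A fixed neighborhood of $x_{i+1}$ lies in $\Omega_{g_{j}}$ for all large $j$. If $x_{j}'\to x_{i+1}$, then $z_{g_{j}}(x_{j}')\to z_{i}$ and $\psi_{g_{j}}(x_{j}')\to x_{i}$. By (\ref{eq:Dw}), all accumulation points of $Dw_{j}(x_{j}')$ lie in $G(M(z_{i}),\mathcal{D}_{i})\subset\cP_{i+1}$. By (\ref{eq:glue}), $Dg_{j}(x_{j}')$ differs by $O(\eps_{j})$ from a weighted average of $Dw_{j}$ over the $\eps_{j}$-ball around $x_{j}'$. Since $\cP_{i+1}$ is closed and convex, $\mathcal{D}_{i+1}\subset\cP_{i+1}$.

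In particular $P_{i}\in\cP_{i}$, and Lemma \ref{lem:rate} gives $\Theta\leq\frac12$. This contradiction proves (\ref{eq:Theta}). We fix such an $\eps$.

\emph{Step 4. The function $g$ is $C^{r}$.} Suppose that $g$ is $C^{k}$, where $1\leq k<r$. On $\Omega_{g}$ we have $Dg(x)=\cG(x,Dg(\psi(x)))$, with
\[
\cG(x,P)=\chi\,G(M(z_{g}(x)),P)+(1-\chi)Dh+(w-h)D\chi.
\]
Both $\cG$ and $\psi$ are $C^{k}$. Differentiating $k-1$ times, we find that $\sigma=D^{k}g$ satisfies $\sigma(x)=\cG_{k}(x,\sigma(\psi(x)))$ with a $C^{1}$ function $\cG_{k}$. Indeed, $\cG_{1}=\cG$. For $k\geq2$ the function $\cG_{k}$ is affine in its second argument, and its coefficients involve derivatives of $\cG,\psi,g$ of order at most $k-1$. By (\ref{eq:dG}) and (\ref{eq:Dw}),
\[
\partial_{2}\cG_{k}[X]=\chi\,R\,X(S\,\cdot,\dots,S\,\cdot).
\]
Since $\psi(Z)\subset Z$, we can iterate the equation for $\sigma$ a total of $T$ times near $Z$. On $Z$, the derivative of the resulting right hand side in its second argument has norm at most $\|R^{(T)}\|\|S^{(T)}\|^{k}$, and $D\psi^{T}=S^{(T)}$. By (\ref{eq:Theta}) and Lemma \ref{lem:section}, $\sigma$ is $C^{1}$. Induction on $k$ completes the proof.
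\end{proof}

\subsection{Proof of Theorems \ref{th:unstable} and \ref{th:stable}}

\begin{proof}
We return to the original coordinates. For $t>0$ let $Q=Q_{h}+tQ_{v}$. Up to a positive factor this is $L^{2}\|x\|^{2}-\|y\|^{2}$, and $L$ runs over $(\sqrt{\alpha_{h}},1/\sqrt{\alpha_{v}})$ as $t$ varies. We have
\begin{equation}
Q_{v}(v)\geq c\|v\|^{2}\ \text{ if }Q(v)\geq0,\qquad-Q_{h}(v)\geq c\|v\|^{2}\ \text{ if }Q(v)\leq0.\label{eq:between}
\end{equation}
By (\ref{eq:cc}),
\[
Q(f(p)-f(q))\geq m_{h}Q(p-q)+t(m_{v}-m_{h})Q_{v}(p-q).
\]
This inequality passes to $Df$, so by (\ref{eq:between}) $f$ strictly preserves cones. The inequalities (\ref{eq:cc}) also pass to $Df$, in non-strict form. Iterating them and using (\ref{eq:between}) gives $\lambda_{n}^{2}\geq cm_{v}^{n}$ and $\mu_{n}^{2}\leq Cm_{h}^{n}$. Hence $m_{h}<m_{v}^{r}$ implies (\ref{eq:rate-u}), and $m_{h}^{r}<m_{v}$ implies (\ref{eq:rate-s}).

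Let $A^{u}$ be the set of points that have a backward trajectory in $N$ with $\|p_{-n}\|=o(m_{h}^{-n/2})$. Let $A^{s}$ be the set of points whose forward trajectory stays in $N$ and has $\|f^{n}(p)\|=o(m_{v}^{n/2})$. Both sets contain zero, $A^{u}\subset f(A^{u})$, and $f(A^{s})\subset A^{s}$. Moreover
\begin{align*}
Q_{h}(p-q)&\geq m_{h}^{n}Q_{h}(p_{-n}-q_{-n})\to0&&\text{for }p,q\in A^{u},\\
Q_{v}(p-q)&\leq m_{v}^{-n}Q_{v}(f^{n}(p)-f^{n}(q))\to0&&\text{for }p,q\in A^{s}.
\end{align*}
So $A^{u}$ is horizontal and $A^{s}$ is vertical. Theorem \ref{th:smooth} with $A=A^{u}$ gives the first part of Theorem \ref{th:unstable}.

With $A=A^{s}$ and $L=1/L'$, it gives a graph $W=\{(w(y),y)\}$ such that $f^{-1}(W)\cap N\subset W$. The set $\{y\in B_{s}:f(w(y),y)\in W\}$ contains zero and is closed in $B_{s}$. It equals $\pi_{y}(f^{-1}(W)\cap\operatorname{int}N)$, which is open by Lemma \ref{lem:transform}. So it is all of $B_{s}$, and $f(W\cap N)\subset W$. This proves the first part of Theorem \ref{th:stable}.

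Now let $m_{v}>1$, and put $\gamma=1-\alpha_{h}\alpha_{v}$. Letting $L\downarrow\sqrt{\alpha_{h}}$ along a subsequence, we obtain a $\sqrt{\alpha_{h}}$-Lipschitz function $w$ whose graph $W$ contains $A^{u}$ and satisfies $f(W\cap N)\subset W$. The function $q(x)=Q_{v}(x,w(x))$ satisfies $\gamma\|x\|^{2}\leq q(x)\leq\|x\|^{2}$. It increases along rays from zero, since its radial derivative is at least $2\gamma\|x\|$ almost everywhere on each ray. Hence $D=\{q\leq m_{v}\gamma\}$ is connected and contains $\overline{B}_{u}(\rho_{u})$.

The map $\varphi(x)=\pi_{x}f(x,w(x))$ is injective on $\overline{B}_{u}$, fixes zero, and satisfies $q(\varphi(x))>m_{v}q(x)$ for $x\neq0$. Thus $D$ misses $\varphi(\partial B_{u})$, and invariance of domain gives $D\subset\varphi(B_{u})$. The preimage of a point of $D$ is again in $D$. Each point of $W$ over $\overline{B}_{u}(\rho_{u})$ therefore has a backward trajectory in $W\cap N$, with $\gamma\|x_{-n}\|^{2}\leq m_{v}^{-n}$, and so belongs to $W_{\sqrt{m_{v}},N}^{u}$. Conversely, $W_{\sqrt{m_{v}},N}^{u}\subset A^{u}\subset W$. Finally, $m_{h}<m_{v}\leq m_{v}^{r}$, so $A^{u}$ also lies on a $C^{r}$ graph, which must agree with $W$ over $\overline{B}_{u}(\rho_{u})$.

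For $m_{h}<1$ we obtain in the same way a $\sqrt{\alpha_{v}}$-Lipschitz graph $W\supset A^{s}$ with $f(W\cap N)\subset W$. Let $p=(x,y)\in W$ with $\|y\|\leq\rho_{s}$. As long as the previous iterates are in $N$, the point $f^{n}(p)=(x_{n},y_{n})$, $n\geq1$, is in $W$ and
\[
\gamma\|y_{n}\|^{2}\leq-Q_{h}(f^{n}(p))\leq m_{h}^{n}\|y\|^{2}\leq\gamma.
\]
So the trajectory never leaves $N$, and $p\in W_{\sqrt{m_{h}},N}^{s}$. The converse inclusion and the smoothness follow as before, from $W_{\sqrt{m_{h}},N}^{s}\subset A^{s}$ and $m_{h}^{r}<m_{v}$.
\end{proof}

\section{Invariant manifolds of ODEs\label{sec:ode}}

Consider $\dot{p}=F(p)$, with local flow $\phi_{t}$. We write $Q(\cdot,\cdot)$ for the symmetric bilinear form of $Q$, and $F_{ij}$, $i,j\in\{1,2\}$, for the blocks of $DF$.

\begin{definition}
The field $F$ \emph{preserves cones} in $N$ if $Q(p-q,F(p)-F(q))>0$ for all distinct $p,q\in N$ with $Q(p-q)=0$. It \emph{strictly preserves cones} if in addition it is $C^{1}$ and
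\begin{equation}
Q(v,DF(p)v)>0\qquad\text{for }p\in N,\ v\neq0,\ Q(v)=0.\label{eq:ode-cone}
\end{equation}
A set $W$ is \emph{invariant in $N$} if it contains every orbit segment in $N$ that it meets.
\end{definition}

The rate conditions are defined as before, with $\phi_{n}$ in place of $f^{n}$, and with $K$ the union of the full orbits contained in $N$.

\begin{theorem}
\label{th:ode}Let $\emptyset\neq A\subset N$ be horizontal, with $\phi_{t}(A)$ defined and contained in $A$ for all $t\leq0$.
\begin{enumerate}
\item If $N$ is open, and $F$ is locally Lipschitz and preserves cones in $N$, then $A$ lies on a horizontal graph which is invariant in $N$.
\item If $N$ is compact and $F$ strictly preserves cones in $N$, then there is such a graph of class $C^{1}$. If $F$ is $C^{r}$ and (\ref{eq:rate-u}) holds, there is one of class $C^{r}$.
\end{enumerate}
The same is true for vertical sets and graphs, with $t\geq0$ and with (\ref{eq:rate-s}).
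\end{theorem}

\begin{remark}
\label{rem:pointwise}Condition (\ref{eq:ode-cone}) is linear in $DF$. For convex $N$, integrating it along a segment shows that it already implies preservation of cones. It holds if at each point of $N$ separately
\[
\min_{\|\xi\|=1}\xi^{T}F_{11}\xi-\max_{\|\eta\|=1}\eta^{T}F_{22}\eta>L\|F_{12}\|+L^{-1}\|F_{21}\|.
\]
For $L=\sqrt{\alpha_{h}}$, this follows from the two inequalities of \cite[Section 6]{CW} that involve $\alpha_{h}$.
\end{remark}

\begin{example}
The field $F(x,y)=(\sin x,(\cos x-\frac12)y)$, and every field $C^{1}$-close to it, satisfies this inequality in $[-1,4]\times[-\frac14,\frac14]$ with $L=1$. It has a source with eigenvalues $1,\frac12$ and a sink with eigenvalues $-1,-\frac32$. No constant separates the horizontal rates from the vertical ones, and the vertical direction is neither contracting nor expanding throughout the domain.
\end{example}

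We need the analogue of Lemma \ref{lem:rate}. Let $L=1$, and let $F$ strictly preserve cones in a compact set $N$. Along an orbit $\phi_{t}(p)$ that stays near $N$, the pairs $(\mathrm{Id},D\phi_{t}(p))$, $t>0$, are admissible. Slopes of planes evolve by
\[
\dot{P}=\Ric(t,P):=F_{21}+F_{22}P-PF_{11}-PF_{12}P.
\]
Let $\cP_{t}$ be the image of $\cB$ under this equation after time $t$. It is the set of slopes of the planes in $D\phi_{t}(p)\{Q\geq0\}$, so it is convex by Lemma \ref{lem:linear}. For any continuous $P(t)\in\cB$, define $R(t)$ and $S(t)$ by
\begin{equation}
\dot{R}=(F_{22}-PF_{12})R,\qquad\dot{S}=-S(F_{11}+F_{12}P),\label{eq:RS}
\end{equation}
with $R(0)=\mathrm{Id}$ and $S(0)=\mathrm{Id}$. If $P(t)$ solves the Riccati equation, these are the matrices of (\ref{eq:GRS}). On an interval $[0,T]$ we put $\Theta=\max_{1\leq k\leq r}\|R(T)\|\|S(T)\|^{k}$.

\begin{lemma}
\label{lem:rate-ode}If (\ref{eq:rate-u}) holds, there are $\delta_{0}>0$ and $T\in\mathbb{N}$ such that $\Theta\leq\frac12$ for every orbit segment of duration $T$ in $N_{\delta_{0}}$ and every continuous $P(t)\in\cP_{t}$.
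\end{lemma}

\begin{proof}
See Appendix \ref{app:rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ode}]
The vertical case follows from the horizontal one by reversing time. We take $L=1$.

For the first part, note that $\phi_{\tau}$ preserves cones in the open set of points that stay in $N$ during $[0,\tau]$. Theorem \ref{th:lip}, applied to the set $\phi_{-\tau}(A)$, gives a graph $W_{\tau}$, which contains $A$. Let $W$ be a limit of $W_{\tau_{j}}$ with $\tau_{j}\to0$. Suppose that $p\in W$ stays in $N$ during $[0,t]$, and take $W_{\tau_{j}}\ni p_{j}\to p$. For large $j$ we have $\phi_{\lfloor t/\tau_{j}\rfloor\tau_{j}}(p_{j})\in W_{\tau_{j}}$, so $\phi_{t}(p)\in W$. For small $t>0$, the map $\phi_{t}$ sends a small disc around $p$ in $W$ into $W$ and is close to the identity. By Brouwer's theorem its image contains $p$, so $\phi_{-t}(p)\in W$. As $W$ is closed, it is invariant in $N$.

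This limit gives no smoothness. For the second part we use a transform whose fixed points are invariant under the flow itself.

\emph{Step 1. Choice of constants.} By the slope of a vector $(\xi,\eta)$ we mean $\varsigma=\|\eta\|/\|\xi\|$. By compactness, as in (\ref{eq:uniform}), there are $\delta,c_{0}>0$ and $\ell_{0}\in(0,1)$ with the following property. For the difference of two solutions in $N_{4\delta}$, and for a solution of the variational equation in $N_{4\delta}$,
\begin{equation}
\dot{\varsigma}\leq-c_{0}\qquad\text{whenever }\varsigma\in[\ell_{0},1].\label{eq:slope}
\end{equation}
Following backward orbits, we see that differences of points of $A$ have slope at most $\ell_{0}$. Fix $\ell\in(\ell_{0},1)$; then the set $\cL$ of Lemma \ref{lem:fixed} is nonempty. When (\ref{eq:rate-u}) is assumed, we take $4\delta\leq\delta_{0}$ and $T$ from Lemma \ref{lem:rate-ode}. Otherwise we set $r=T=1$.

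We modify $F$ outside a neighborhood of $N_{4\delta}$ so that it becomes a compactly supported $C^{r}$ field on the whole space. The modification need not preserve cones. Let $\Lambda\geq\delta$ bound $\|F\|$ and $\|DF\|$, and let $t_{0}=\delta/(4\Lambda)$. Fix $\nu$ so large that
\begin{gather*}
\nu(1-\ell)>4\Lambda,\qquad2\Lambda/\nu\leq\delta/4,\qquad\nu t_{0}>2(r+1)\Lambda T,\\
\ell-c_{0}/\nu\geq\ell_{0},\qquad\theta:=\ell-c_{0}/\nu+e^{-\nu t_{0}}<\ell.
\end{gather*}

\emph{Step 2. The transform.} For $g\in\cL$ consider the Lipschitz field
\[
F_{g}(x,y)=F(x,y)+\nu\,(0,\,g(x)-y).
\]
Along its solutions, $e=y-g(x)$ satisfies $\|\dot{e}+\nu e\|\leq2\Lambda$ almost everywhere. So the strip $\{\|e\|\leq2\Lambda/\nu\}$ is forward invariant. Let $W_{g}$ be the set of points whose backward $F_{g}$-orbits stay in the strip. It is invariant under the flow of $F_{g}$. It contains $A$, since $F_{g}=F$ on $A$.

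For the difference $\Delta=(\Delta x,\Delta y)$ of two solutions, the added term contributes nothing to the derivative of $\Delta x$, and at most $\nu(\ell\|\Delta x\|-\|\Delta y\|)$ to that of $\|\Delta y\|$. Hence $F_{g}$ preserves cones in the whole space, and $\|\Delta y\|$ decays exponentially as long as $Q(\Delta)<0$. If two points of $W_{g}$ had $Q(\Delta)<0$, this would hold at all negative times, and $\|\Delta y\|$ would be unbounded in the past. But in the strip $Q(\Delta)<0$ implies $(1-\ell)\|\Delta y\|\leq4\Lambda/\nu$. So $W_{g}$ is horizontal.

Since $\|\dot{x}\|\leq\Lambda$, Brouwer's theorem shows that each forward image of the graph of $g$ projects onto $\R^{u}$. The forward images of the strip thus meet each fiber $\{x\}\times\R^{s}$ in nested nonempty compact sets. It follows that $W_{g}$ is the graph of a $1$-Lipschitz function $\Gamma_{g}:\R^{u}\to\R^{s}$, with $\|\Gamma_{g}-g\|\leq\delta/4$. If $g_{j}\to g$, then limits of points of $W_{g_{j}}$ belong to $W_{g}$, by continuous dependence of solutions. So $\Gamma_{g}(x)$ is continuous in $(g,x)$.

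Let $d_{g}(x)=\dist((x,g(x)),N)/\delta$ and $\Omega_{g}=\{d_{g}<3\}$. Along an orbit, $d_{g}$ changes by less than $\frac12$ in time $t_{0}$. Two orbits in $W_{g}$ that are over $\Omega_{g}$ at time zero therefore lie in $N_{4\delta}$ during $[-t_{0},0]$. By (\ref{eq:slope}), the slope $\varsigma\leq1$ of their difference satisfies $\dot{\varsigma}\leq-c_{0}+\nu(\ell-\varsigma)$ whenever $\varsigma\geq\ell_{0}$. This gives $\varsigma(0)\leq\theta$. So $\Gamma_{g}$ is $\theta$-Lipschitz on $\Omega_{g}$.

\emph{Step 3. The graph.} We apply the second part of Lemma \ref{lem:fixed} to the restrictions $\Gamma_{g}|_{\Omega_{g}}$, and obtain $g,\chi,h$. Now let $w=\Gamma_{g}$ on all of $\R^{u}$, and $W=W_{g}$. Since $\chi$ vanishes outside $\Omega_{g}$, we still have $g=\chi w+(1-\chi)h$. The function $h$ is smooth and $\theta$-Lipschitz. It satisfies $\|h-w\|\leq\eps$ on $\Omega_{g}$, and $h=\Phi_{\eps}\ast w$ at points whose $\eps$-ball lies in $\Omega_{g}$.

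Put $\beta=\nu(1-\chi)$. Then $\nu(g-w)=\beta(h-w)$, so on $W$ the field $F_{g}$ coincides with the $C^{r}$ field
\[
\tilde{F}(x,y)=F(x,y)+\beta(x)\,(0,\,h(x)-y).
\]
Thus $W$ is invariant under the flow $\tilde{\phi}_{t}$ of $\tilde{F}$. On $W\cap N$ we have $d_{g}\leq\frac14$, so $\tilde{F}=F$ near this set. Hence $W$ is invariant in $N$ for $F$.

Along $W$, the variational equation of $\tilde{F}$ is
\begin{equation}
\dot{v}=DF\,v+\big(0,\ \beta\,(Dh\,\xi-\eta)+(h-w)D\beta\,\xi\big).\label{eq:var}
\end{equation}
The last term is $O(\eps)\|\xi\|$, and it vanishes outside $\Omega_{g}$. At slope $\varsigma=1$ we get $\dot{\varsigma}\leq-c_{0}+O(\eps)$ over $\Omega_{g}$, and $\dot{\varsigma}\leq4\Lambda-\nu(1-\ell)$ elsewhere. For small $\eps$ both bounds are negative, so the pairs $(\mathrm{Id},D\tilde{\phi}_{1}(p))$, $p\in W$, are admissible.

Let $\psi(x)=\pi_{x}\tilde{\phi}_{-1}(x,w(x))$, and let $Z$ be a closed ball containing the projection of the support of $F$ to $\R^{u}$. Outside $Z$ we have $\dot{x}=0$ and $\beta=\nu$. So $\psi(Z)=Z$, and $w=h$ outside $Z$. Since $\cT_{w}(x)=D\tilde{\phi}_{1}\cT_{w}(\psi(x))$, the third part of Lemma \ref{lem:linear} shows that $w$ is $C^{1}$.

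\emph{Step 4. The rates.} Assume (\ref{eq:rate-u}). Take an orbit of $\tilde{F}$ in $W$, lying over $x(t)$ for $t\in[0,T]$, and let $P(t)=Dw(x(t))$. These slopes are exact for $\tilde{F}$. By (\ref{eq:var}), their quantity $\Theta$ for $\tilde{F}$ equals
\[
\tilde{\Theta}=\exp\Big(-\int_{0}^{T}\beta(x(t))\,dt\Big)\,\Theta,
\]
where $\Theta$ is computed from (\ref{eq:RS}) with the blocks of $DF$ along this orbit. We claim that for small $\eps$ we always have $\tilde{\Theta}<1$.

Note that $\Theta\leq e^{2(r+1)\Lambda T}$. If $d_{g}(x(t))\geq\frac52$ for some $t$, then $\beta=\nu$ for a time at least $t_{0}$, and the claim follows from the choice of $\nu$. Suppose then that for $\eps_{j}\to0$ there are orbits with $d_{g_{j}}<\frac52$ throughout and with $\tilde{\Theta}\geq1$. On them $\tilde{F}_{j}-F=O(\eps_{j})$, so a subsequence converges to an orbit $(x(t),y(t))$ of $F$ in $N_{4\delta}$. Let $\cP_{t}$ and $\Ric$ refer to this limit orbit. Measuring distances in the Hilbert--Schmidt norm, put
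\[
E(t)=\sup_{0\leq\tau\leq t}\ \limsup_{j\to\infty,\ x'\to x(\tau)}\dist(Dw_{j}(x'),\cP_{\tau}).
\]

Fix $\tau$ and points $x_{j}'\to x(\tau)$. Consider the orbits in $W_{g_{j}}$ that lie over $x_{j}'$ at time $\tau$. They also converge to the limit orbit, because the fields $\pi_{x}F(x,w_{j}(x))$ are uniformly Lipschitz. By (\ref{eq:var}), the values $P_{j}=Dw_{j}$ and $H_{j}=Dh_{j}$ along them satisfy
\[
\dot{P}_{j}=\Ric(t,P_{j})+\beta_{j}(H_{j}-P_{j})+o(1),
\]
uniformly in $t$. Let $\bar{P},\bar{H}$ be the points of $\cP_{t}$ nearest to $P_{j}(t),H_{j}(t)$. For small $t'>0$, the point $\bar{P}+t'\beta_{j}(\bar{H}-\bar{P})$ lies in $\cP_{t}$, and the Riccati equation carries it into $\cP_{t+t'}$. Comparing its image with $P_{j}(t+t')$, we see that the upper right derivative of $e_{j}(t)=\dist(P_{j}(t),\cP_{t})$ is at most
\[
Ce_{j}(t)+\nu\dist(H_{j}(t),\cP_{t})+o(1).
\]
We have $e_{j}(0)=0$. Since $H_{j}(t)$ is an average of nearby values of $Dw_{j}$, convexity gives $\limsup_{j}\dist(H_{j}(t),\cP_{t})\leq E(t)$. Integrating and using Fatou's lemma, we obtain $E(t)\leq(C+\nu)\int_{0}^{t}E$. Hence $E=0$.

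Along the original orbits, $P_{j}(t)$ thus differs from its nearest point in $\cP_{t}$ by a function that tends to zero in $L^{1}[0,T]$. Solutions of (\ref{eq:RS}) depend continuously on the coefficients in $L^{1}$, so Lemma \ref{lem:rate-ode} gives $\limsup\tilde{\Theta}\leq\frac12$. This contradiction proves the claim.

Step 4 of the proof of Theorem \ref{th:smooth} now applies with $f=\tilde{\phi}_{1}$, with $w$ in place of $g$, and with $\chi\equiv1$. It shows that $w$ is $C^{r}$.
\end{proof}

\section{Center manifolds in a prescribed domain\label{sec:center}}

We use coordinates $(x,\vartheta,y)\in\R^{u}\times\R^{c}\times\R^{s}$. For $L\in(0,1)$ let
\[
Q_{cu}=L^{2}\|(x,\vartheta)\|^{2}-\|y\|^{2},\qquad Q_{cs}=\|x\|^{2}-L^{2}\|(\vartheta,y)\|^{2}.
\]

\begin{theorem}
Let $N\ni0$ be compact and convex. Let $F$ be $C^{r}$ on $N$, with $F(0)=0$, and assume (\ref{eq:ode-cone}) for both $Q_{cu}$ and $Q_{cs}$. Then there is a $C^{1}$ graph $W^{c}$ over $\R^{c}$ which passes through zero and is invariant in $N$. It can be chosen $C^{r}$ if (\ref{eq:rate-u}) holds for $Q_{cu}$ and (\ref{eq:rate-s}) holds for $Q_{cs}$. If for some $\gamma>0$, all $p\in N$ and all $v$
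\begin{equation}
Q_{cu}(v,DF(p)v)\geq-\gamma Q_{cu}(v),\qquad Q_{cs}(v,DF(p)v)\geq\gamma Q_{cs}(v),\label{eq:center}
\end{equation}
then $W^{c}$ can in addition be chosen to contain all full orbits in $N$.
\end{theorem}

\begin{proof}
Under (\ref{eq:center}), the difference $\Delta$ of two full orbits in $N$ satisfies, for $t>0$,
\[
Q_{cu}(\Delta(0))\geq e^{-2\gamma t}Q_{cu}(\Delta(-t)),\qquad Q_{cs}(\Delta(0))\leq e^{-2\gamma t}Q_{cs}(\Delta(t)).
\]
So $K$ is horizontal for $Q_{cu}$ and vertical for $Q_{cs}$, and we take $A=K$. Without (\ref{eq:center}) we take $A=\{0\}$. By Remark \ref{rem:pointwise} and Theorem \ref{th:ode}, there are $L$-Lipschitz graphs $y=w^{cu}(x,\vartheta)$ and $x=w^{cs}(\vartheta,y)$ of the required smoothness, which contain $A$ and are invariant in $N$. Let $W^{c}$ be their intersection. The map $(x,y)\mapsto(w^{cs}(\vartheta,y),w^{cu}(x,\vartheta))$ is a contraction for each $\vartheta$. By the implicit function theorem, $W^{c}$ is a graph over $\R^{c}$ of the same smoothness.
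\end{proof}

\section{Closing remarks\label{sec:closing}}

We have shown that an invariant cone is enough for the existence of an invariant graph, and that a strictly invariant cone is enough for its $C^{1}$ smoothness. Rates are needed only for higher smoothness, and for describing the graph by the asymptotic behaviour of its points. As with classical center manifolds, the graph is in general not unique. The fixed point argument does not compute it, but it encloses it in the cone attached at the fixed point. This is the kind of enclosure that is used in the computer assisted part of \cite{CW}. We have not revisited that part, which concerns the restricted three body problem.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:section}\label{app:section}}

\begin{proof}
Cover $Z$ by finitely many small open balls $D_{i}$ such that for $x,x'\in D_{i}$
\begin{align*}
\|\sigma(x)-\sigma(x')\|&\leq C\|x-x'\|+b_{i}\|\sigma(\psi(x))-\sigma(\psi(x'))\|,\\
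\|\psi(x)-\psi(x')\|&\leq a_{i}\|x-x'\|,
\end{align*}
with $a_{i}\geq1$ and $a_{i}b_{i}\leq\kappa<1$. Let $D$ be a closed ball containing all $D_{i}$ and $\psi(D_{i})$. For $t>0$ let
\[
m_{t}=\sup_{x,x'\in D}\frac{\|\sigma(x)-\sigma(x')\|}{\|x-x'\|+t}<\infty.
\]
Pairs of points in a common $D_{i}$ contribute at most $C+\kappa m_{t}$. The other pairs form a compact set which meets the diagonal only outside $Z$. They contribute at most a constant $C'$, independent of $t$. So $m_{t}\leq\max\{C',C/(1-\kappa)\}$, and $\sigma$ is Lipschitz on $D$.

Let $\omega(x)$ be the supremum, over $\|\xi\|\leq1$, of the diameter of $\{\eta:(\xi,\eta)\in\cT_{\sigma}(x)\}$. This function is bounded and vanishes outside $Z$. For $x\in Z$, each such $\eta$ equals $\partial_{1}\cG\,\xi+\partial_{2}\cG\,\eta'$ with $(D\psi\,\xi,\eta')\in\cT_{\sigma}(\psi(x))$. Therefore $\omega(x)\leq\kappa\,\omega(\psi(x))$. Hence $\omega=0$, and $\sigma$ is $C^{1}$.
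\end{proof}

\subsection{Proof of Lemma \ref{lem:linear}\label{app:linear}}

\begin{proof}
By compactness, $\max\{Q(M_{1}\zeta),-Q(M_{0}\zeta)\}\geq c\|\zeta\|^{2}$. By Theorem \ref{th:yuan}, each pair has a $t\in[0,1]$ with
\[
tQ(M_{1}\zeta)-(1-t)Q(M_{0}\zeta)\geq c\|\zeta\|^{2}.
\]
After halving $c$, this holds for all $t$ in an interval of fixed length, bounded away from $0$ and $1$. Dividing by $t$ at its two ends, we find numbers $m^{\pm}\in[1/C,C]$, with $m^{-}\leq\kappa^{2}m^{+}$ for a fixed $\kappa<1$, such that
\begin{equation}
Q(v_{1})\geq m^{\pm}Q(v_{0})+c(\|v_{0}\|^{2}+\|v_{1}\|^{2}).\label{eq:mpm}
\end{equation}
Along a tangent chain this gives
\begin{align*}
\|v_{n}\|^{2}\geq Q(v_{n})&\geq c\,m_{1}^{+}\cdots m_{n-1}^{+}\|v_{0}\|^{2}&&\text{if }Q(v_{0})\geq0,\\
c\|v_{n}\|^{2}\leq-m_{n-1}^{-}Q(v_{n-1})&\leq m_{0}^{-}\cdots m_{n-1}^{-}\|v_{0}\|^{2}&&\text{if }Q(v_{n})\leq0,
\end{align*}
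which proves the first claim.

Take exact slopes. Along the planes $\eta_{i}=P_{i}\xi_{i}$ we have $\xi_{0}=S^{(n)}\xi_{n}$, so $\|S^{(n)}\|\leq\sqrt{2}\,a$. The sequences $(\zeta_{i})$ that define tangent chains form a space of dimension at least $u+s$. On this space the map to $(\xi_{n},\eta_{0}-P_{0}\xi_{0})$ is injective: if both components vanish, then all $Q(v_{i})\geq0$, and admissibility gives successively $\zeta_{n-1}=0,\dots,\zeta_{0}=0$. So the map is bijective.

Given $e\in\R^{s}$, take the chain with $\xi_{n}=0$ and $\eta_{0}-P_{0}\xi_{0}=e$. By (\ref{eq:mpm}), all $Q(v_{i})\leq0$ and $-Q(v_{0})\geq c\|v_{0}\|^{2}$. Hence $\|e\|\geq\|\eta_{0}\|-\|\xi_{0}\|\geq c\|v_{0}\|$. By (\ref{eq:GRS}), $\|R^{(n)}e\|=\|v_{n}\|\leq b\|v_{0}\|\leq Cb\|e\|$. This proves the second claim.

For the third, if $Q(v_{0})\geq0$, then
\[
\|\eta_{n}-P_{n}\xi_{n}\|=\|R^{(n)}(\eta_{0}-P_{0}\xi_{0})\|\leq Cb\|v_{0}\|\leq Cab\|\xi_{n}\|,
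\]
which bounds the diameter. Now parametrize the chains by $(\xi_{n},\eta_{0})$, and fix $\xi_{n}$. Then $Q(v_{0})$ is a quadratic polynomial in $\eta_{0}$. Its quadratic part corresponds to $\xi_{n}=0$, and we have just seen that it is negative definite. So $\{\eta_{0}:Q(v_{0})\geq0\}$ is compact and convex. The slice of $J_{n}$ is its affine image.
\end{proof}

\subsection{Proof of Lemmas \ref{lem:rate} and \ref{lem:rate-ode}\label{app:rate}}

\begin{proof}
For exact slopes, Lemma \ref{lem:linear} gives $\Theta\leq C\max\{ba,ba^{r}\}$. We can therefore fix $n$ such that $\Theta\leq\frac14$ for all exact slopes on all pieces of length $n$ of two-sided chains in $N$.

We claim that there is an $n_{0}$ with the following property. For any chain of length $2n_{0}+n$ in $N_{1/n_{0}}$, and any $P_{i}\in\cP_{i}$, the middle block of length $n$ has $\Theta\leq\frac12$. If not, let $n_{0}\to\infty$ and pass to a limit. We obtain a two-sided chain in $N$ and a block with $\Theta\geq\frac12$. Its slopes are exact, because $P_{i+1}$ and $G(M^{i},P_{i})$ both lie in $\cP_{i+1}$, whose diameter tends to zero. This contradicts the choice of $n$.

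Removing the beginning of a chain only enlarges the sets $\cP_{i}$. So the claim applies to every block of length $n$ at distance at least $n_{0}$ from both ends. Since $\Theta$ is submultiplicative, a chain of length $T=2n_{0}+jn$ has $\Theta\leq C2^{-j}$. We take $j$ large and $\delta_{0}=1/n_{0}$.

For ODEs we apply Lemma \ref{lem:linear} to the pairs $(\mathrm{Id},D\phi_{1}(p))$ of the orbit segments of duration one near $N$. It shows that $\cP_{t}$ has diameter at most $C\kappa^{\lfloor t\rfloor}$. On the middle block, $P(t)$ is thus uniformly close to the solution of the Riccati equation with the same initial value. The rest of the argument is unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}\label{app:sharp}}

\begin{proof}
\emph{Smoothness.} The assumption forces $r\geq2$ and $m_{v}<1$. Let $a=\sqrt{m_{v}}$ and $b=a^{r}$, so that $m_{h},m_{v}\in[b^{2},a^{2}]$. For small $\eps>0$ let
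\[
f(x,y)=\big(ax+\eps x^{3},\ by-\eps(x^{2}y+y^{3})+\eps x^{r}\big).
\]
Take distinct $p,q\in N$, with $p-q=(\xi,\eta)$, and let $X,Y$ be the averages of $x^{2},y^{2}$ over the segment between them. The average of $Df$ over this segment is lower triangular. Its diagonal entries are $a+3\eps X$ and $b-\eps(X+3Y)$, and its remaining entry is $O(\eps\sqrt{X})$. For either pair $(Q,m)$ in (\ref{eq:cc}) we thus have
\[
Q(f(p)-f(q))-mQ(p-q)=q_{11}\xi^{2}+2q_{12}\xi\eta+q_{22}\eta^{2},
\]
where
\[
q_{11}\geq c(a^{2}-m+\eps X),\quad q_{22}\geq c(m-b^{2}+\eps X+\eps Y),\quad q_{12}^{2}\leq C\eps^{2}X.
\]
If $X>0$, then $q_{11}q_{22}\geq c\eps X>q_{12}^{2}$. If $X=0$, then $\xi=0$ and $Y>0$. So (\ref{eq:cc}) holds.

An invariant graph through zero satisfies
\[
w(ax+\eps x^{3})=bw(x)-\eps(x^{2}w(x)+w(x)^{3})+\eps x^{r}.
\]
Suppose that $w$ is $C^{r}$, and compare Taylor coefficients successively. Since $a^{k}\neq b$ for $k<r$, those of orders $1,\dots,r-1$ vanish. At order $r$ we get $0=\eps$, a contradiction.

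\emph{Radius.} Choose $0<L<\sqrt{\alpha_{h}}$, put $k=1-\alpha_{v}L^{2}$, and choose $a>\sqrt{m_{v}/k}$. Since $\rho>\sqrt{m_{v}(1-\alpha_{h}\alpha_{v})}$, we can do this so that $ak<\rho$. The linear form $\omega(x,y)=x-\alpha_{v}Ly$ satisfies
\[
\omega^{2}=kQ_{v}+\alpha_{v}(y-Lx)^{2}.
\]
Hence $a^{2}\omega^{2}-mQ_{v}$ is positive definite for $0<m\leq m_{v}$. As $Q_{h}\leq\alpha_{h}Q_{v}$, so is $\alpha_{h}a^{2}\omega^{2}-m_{h}Q_{h}$.

The set $\{x>0,\ Q_{h}\geq\alpha_{h}a^{2}\}$ is convex, and $Q_{v}\geq a^{2}$ on it. It contains $e_{1}=(a,0)$ and a large multiple $e_{2}$ of $(1,L)$. Let $\gamma$ be a smooth curve with $\gamma(0)=0$ and $-\gamma'(t)\in[e_{1},e_{2}]$, such that $-\gamma'=e_{1}$ for $t\leq0$ and $-\gamma'=e_{2}$ for $t\geq\eps$. Let
\[
f(x,y)=\gamma(\omega(x,y))+(0,\eps y).
\]
Then $f(p)-f(q)=-\omega(p-q)e+O(\eps\|p-q\|)$ for some $e\in[e_{1},e_{2}]$. For small $\eps$, (\ref{eq:cc}) therefore holds in the whole plane.

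The set $f(N)$ lies within $O(\eps)$ of the union of the rays spanned by $(1,0)$ and $-(1,L)$. On $f(N)\cap N$ we thus have $\omega\geq-k-O(\eps)$. It follows that $x\leq ak+O(\eps)<\rho$ on $f(f(N)\cap N)$. This set contains every point that has a backward trajectory in $N$.

\emph{The stable case.} Inverting a map and exchanging the coordinates transforms (\ref{eq:cc}) into the same conditions, with $(\alpha_{h},\alpha_{v},m_{h},m_{v})$ replaced by $(\alpha_{v},\alpha_{h},1/m_{v},1/m_{h})$. The first example is invertible near zero, and (\ref{eq:cc}) is unaffected by rescaling a small box to $N$. The second example is a diffeomorphism of the plane, since $\pi_{x}f$ determines $\omega$, and then $\pi_{y}f$ determines $y$. Their inverses are the required examples.
\end{proof}

\end{document}
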